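\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cT}{{\cal T}}
\newcommand{\ind}{{\bf 1}}

\begin{document}
\title{Exponential Fixation for the Zero-Temperature Stochastic Ising Model on the Hexagonal Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the zero-temperature Glauber dynamics of the homogeneous Ising ferromagnet on the hexagonal lattice, started from i.i.d.\ spins with density $\lambda$ of pluses. We prove that the probability that a given spin flips after time $t$ is at most $e^{-ct}$, with a single constant $c>0$ for all $\lambda\in[0,1]$, including $\lambda=1/2$. This settles a conjecture of Camia, Newman and Sidoravicius, who obtained the bound $e^{-c\sqrt t}$ for $\lambda$ away from $1/2$. We also prove their conjecture that the smallest stable ``barbell'' through a site has an exponential tail, and we show that the final state has a sharp percolation transition at $\lambda=1/2$. For their disordered ferromagnet in a field $h$, we extend exponential fixation from $h>3/2$ to $h>1$.
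\end{abstract}

\section{Introduction}

Let $\HH$ be the hexagonal lattice. We consider the Markov process $\sigma^t\in\{-1,+1\}^{\HH}$, $t\ge0$, in which every site has an independent rate one Poisson clock and, when its clock rings, adopts the spin of the majority of its three neighbors. The initial spins are i.i.d., equal to $+1$ with probability $\lambda$, and independent of the clocks. We write $P$ for the joint law of the initial spins and the clocks. This process is the zero-temperature Glauber dynamics of the \emph{homogeneous ferromagnet}, and $\lambda=1/2$ describes a quench from infinite temperature.

Every spin flips only finitely often \cite{NNS}, so there is a final state $\sigma^\infty$. The speed at which it is reached is measured by
\[
\tilde p(t)=P(\text{the origin flips after time }t).
\]
Newman and Stein \cite{NS} proved that $\tilde p$ decays exponentially on the ladder, and suggested that the same is true on $\HH$. Howard \cite{Howard} proved exponential decay on the tree of degree three when $\lambda$ is large. On $\HH$, Camia, Newman and Sidoravicius \cite[Theorems 1 and 2]{CNS} showed that $\tilde p(t)\le e^{-c\sqrt t}$ when $\lambda$ exceeds a threshold slightly below the critical density for independent site percolation. They conjectured exponential decay for every $\lambda$. This is supported by the simulations of Howard and Newman \cite{HN}, and was proved in \cite{CNS} for a synchronous version of the dynamics. For the asynchronous process we know of no later improvement. For majority dynamics on ${\mathbb Z}^2$, Alves and Baldasso \cite{AB} note a stretched exponential bound, again away from $1/2$.

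Our main result, Theorem~\ref{main}, is the full conjecture, with a constant that does not depend on $\lambda$:
\begin{equation}\label{eq:main}
\tilde p(t)\le e^{-ct}\qquad\text{for all }t\ge0\text{ and }\lambda\in[0,1].
\end{equation}
For $0<\lambda<1$ this is optimal up to the value of $c$.

A second conjecture of \cite{CNS} concerns the structures that hold the final state in place. A \emph{barbell} is a loop, or two disjoint loops together with a path joining them. Let $R$ be the smallest diameter of a barbell that contains the origin and is monochromatic in $\sigma^\infty$. Theorem~\ref{barbell} gives the conjectured bound
\begin{equation}\label{eq:barbell}
P(R>n)\le Ce^{-cn},
\end{equation}
again for all $\lambda$. As anticipated in \cite{CNS}, the two estimates imply that finite-volume overlaps converge to a constant (Corollary~\ref{local}).

They also give access to the percolation properties of $\sigma^\infty$. At $\lambda=1/2$ neither sign percolates \cite[Proposition 2.1]{CNS}, but the mean cluster size is infinite \cite{HN}. The simulations in \cite{HN} indicate that pluses percolate for every $\lambda>1/2$. This was known for the synchronous dynamics \cite{CNS,CN}. Theorem~\ref{perc} proves it for the asynchronous one, together with exponential decay of the plus cluster size for $\lambda<1/2$.

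The argument of \cite{CNS} cuts the lattice into finite pieces along stable plus loops, so it needs supercritical percolation. Ours has three steps. First, after a short time almost every hexagon has at most two sign changes, and from then on each flip freezes a hexagon. A late flip therefore requires the erosion of a long monochromatic \emph{dead end}, that is, a branch containing no loop. A similar mechanism is used in \cite{CNS} for the synchronous dynamics, where the dead ends can be found in the i.i.d.\ initial state. Here they lie in a dependent configuration. The second and main step shows that a dead end of length $L$ nevertheless has probability $o(1/L)$. For this we adapt the fluctuation argument of Aizenman, Kesten and Newman \cite{AKN} and of Gandolfi, Grimmett and Russo \cite{GGR}; see also \cite{OS}. Third, the bound $o(1/L)$ is a finite-size criterion, and coarse-graining turns it into \eqref{eq:main} and \eqref{eq:barbell}.

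Section 2 contains these three steps, and Section 3 treats percolation. Section 4 is a short, separate argument for the disordered ferromagnet of \cite{CNS} in a field $h$. There we obtain exponential fixation for $h>1$, where $h>3/2$ was known. The conjecture of \cite{CNS} for that model remains open for $0\le h\le1$.

\section{Homogeneous ferromagnet}

We write $d$ for the graph distance, $B(x,r)$ for the ball, and $\partial B(x,r)$ for the set of sites at distance exactly $r$ from $x$. For integer $r\ge1$ the latter has $3r$ sites. Paths and loops are self-avoiding, while walks need not be. The \emph{data} in a set of sites are the initial spins and the clocks there. The letters $c,C$ denote positive constants whose values may change. We use repeatedly that the dynamics is attractive: for fixed clocks, $\sigma^t$ is an increasing function of $\sigma^0$.

A \emph{cell} is the set of six sites around a face. It has diameter $3$, and any two edges with a common endpoint lie in a cell. In a proper three-coloring of the faces, the cells of one color partition the sites of $\HH$. We fix such a partition and call its cells \emph{tiles}.

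A finite set is \emph{rigid} if each of its sites has at least two neighbors in it. A rigid set that is monochromatic at some time never changes afterwards. Barbells are rigid. Conversely, every site $x$ of a rigid set $S$ lies in a barbell contained in $S$. Indeed, if $x$ lies on no loop of $S$, then its edges in $S$ are bridges, and there is a loop beyond each of them.

Call $v$ \emph{$(T,r)$-shielded} if there is no walk $v=v_0,v_1,\dots,v_r$ with times $T\ge s_0>s_1>\dots>s_r$ such that the clock of $v_i$ rings at $s_i$. This event depends only on the clocks in $B(v,r)$. When it occurs, following the updates backwards shows that $(\sigma^s_v)_{s\le T}$ is determined by the data in $B(v,r)$. Counting the expected number of such walks and times gives
\begin{equation}\label{eq:speed}
P(v\text{ is not $(T,r)$-shielded})\le\frac{3^rT^{r+1}}{(r+1)!}\le e^{-r}\qquad\text{if }r\ge25T.
\end{equation}

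A \emph{wall} is an edge whose endpoints have opposite spins. Each cell has an even number of walls among its six edges.

\begin{lemma}\label{walls}
The following hold for every initial configuration.
\begin{enumerate}
\item[(a)] The number of walls of a cell never increases, and each site flips at most $9$ times.
\item[(b)] A given cell has more than two walls at time $T$ with probability at most $Ce^{-cT}$.
\item[(c)] Suppose that each of the three cells containing $x$ has at most two walls at time $T$. Then any flip of $x$ after $T$ makes one of these cells monochromatic. In particular, $x$ flips at most once after $T$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Just before $x$ flips, at least two of its three edges are walls, and the flip exchanges walls and non-walls among these three edges. Each cell containing $x$ uses two of them, at least one of which was a wall. So no cell gains walls, and at least one cell containing $x$ loses two. This proves (a) and (c). (The bound $9$ can be replaced by $8$ \cite[Proposition 2.3]{CNS}.)

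For (b), list the sites of the cell as $v_1,\dots,v_6$ in cyclic order. Suppose that during some unit time interval $v_1,v_3,v_5$ all ring and $v_2,v_4,v_6$ do not. Two of the latter agree; say $v_2$ and $v_4$ are plus. At the end of the interval $v_3$ is plus. If $v_6$ is plus, so are $v_1$ and $v_5$. If $v_6$ is minus, the minus sites form an arc around $v_6$. In both cases at most two walls remain. This pattern of rings occurs independently, with a fixed positive probability, in disjoint unit intervals. Now apply (a). \qed

\medskip
We trace flips back in time using cascades, as in \cite{Howard,CNS}. A \emph{cascade after time $T$} is a sequence of flips $(x_0,s_0),\dots,(x_n,s_n)$, all to the same sign, such that $x_0,\dots,x_n$ is a walk and $s_i$ is the first ring at $x_i$ after $s_{i+1}$, where $s_{n+1}=T$. We call $(x_0,s_0)$ its head and $n$ its length.

\begin{lemma}\label{cascade}
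Almost surely, every flip after time $T$ is the head of a cascade after time $T$. The probability that there is such a cascade with $x_0=0$, $s_0>t$ and length at most $t/10$ is at most $Ce^{T/2-t/4}$.
\end{lemma}

\noindent{\bf Proof.} Suppose that $x$ flips to $\epsilon$ at time $s$, and that its previous ring came at a time $s'>T$. At time $s'$ it updated to $-\epsilon$, so some neighbor flipped to $\epsilon$ during $(s',s)$. Pass to that flip and repeat. By \eqref{eq:speed} the procedure terminates, and it produces a cascade.

Along a fixed walk with $n$ steps, the successive waiting times are $n+1$ independent exponential variables of mean one. Their sum exceeds $t-T$ with probability at most $2^{n+1}e^{-(t-T)/2}$. Sum this over the $3^n$ walks and over $n\le t/10$, and use $6^{1/10}<e^{1/4}$. \qed

\medskip
We now fix a large integer $L$ and set
\[
T=(\log L)^2,\qquad r=\lceil25T\rceil .
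\]
Let $U(x)$ be the union of the tiles that meet $B(x,L)$.

\begin{df}
For adjacent sites $x,y$ and a sign $\epsilon$, the \emph{branch} $\cC^\epsilon(x,y)$ is the connected component of $x$ in $\{v\in U(x)\setminus\{y\}:\sigma^T_v=\epsilon\}$. It is empty if $\sigma^T_x\ne\epsilon$. A branch is a \emph{dead end} if it meets $\partial B(x,L)$ and contains no loop.
\end{df}

The next proposition is the main estimate. The idea is that a branch of size $n$ with no loop has order $n$ tiles that are pivotal for the creation of a loop. On the other hand, the branch can be found by revealing about $n$ independent variables, whose sum fluctuates only on the scale $\sqrt n$.

\begin{prop}\label{dead}
Let $0<\lambda<1$. There is $C_\lambda<\infty$ such that, for all large $L$, all adjacent $x,y$ and both signs $\epsilon$,
\[
P(\cC^\epsilon(x,y)\text{ is a dead end})\le C_\lambda L^{-3/2}(\log L)^9 .
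\]
\end{prop}

\noindent{\bf Proof.} Constants in this proof may depend on $\lambda$. By symmetry we may take $\epsilon=+1$, and we write $\cC=\cC^+(x,y)$. By \eqref{eq:speed}, every site of $U(x)$ is $(T,r)$-shielded except on an event of probability at most $CL^2e^{-r}$, which is negligible. Fix clocks outside this event. For the rest of the proof, $P$ and $E$ refer to the initial spins only.

Let $\cT$ be the set of tiles that meet $B(x,L+3+r)$, so that $|\cT|\le CL^2$. The branch $\cC$ is an increasing function of the initial spins in these tiles. Hence
\[
F=\ind\{\cC\text{ contains no loop}\}
\]
is a decreasing function of them. For $H\in\cT$, let $g_H$ be the indicator that $H$ is initially all plus. The $g_H$ are i.i.d.\ with mean $q=\lambda^6$.

\smallskip
\emph{Pivotal tiles.} Let $F^H$ be the value of $F$ after the initial spins in $H$ are changed to plus. Then $F^H\le F$ and $E[Fg_H]=qE[F^H]$. Suppose that $H$ meets $\cC$ and $y\notin H$. Since $U(x)$ is a union of tiles, $H\subset U(x)\setminus\{y\}$. After the change, $H$ is plus at all times and $\cC$ is still plus at time $T$. The new branch thus contains the loop $H$, so $F^H=0$. Therefore
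\begin{equation}\label{eq:piv}
E[F(q-g_H)]=qE[F-F^H]\ge qE[F\,\ind\{H\cap\cC\ne\emptyset,\ y\notin H\}].
\end{equation}

\emph{Exploration.} To \emph{inspect} a site $v\in U(x)$, reveal the initial spins of the tiles meeting $B(v,r)$ that have not yet been revealed, one tile at a time in a fixed order. This determines $\sigma^T_v$. First inspect $x$. Then, as long as some uninspected site of $U(x)\setminus\{y\}$ is adjacent to an inspected site that is plus at time $T$, inspect the first such site in a fixed order. This procedure determines $\cC$.

Let $\cQ$ be the set of revealed tiles. At most $3|\cC|+1$ sites are inspected, and all of them lie in $B(x,|\cC|)$. Hence
\begin{equation}\label{eq:Q}
|\cQ|\le Cr^2(|\cC|+1),\qquad\text{and every tile of $\cQ$ meets }B(x,|\cC|+r).
\end{equation}
Changing the spins of a tile that is never revealed does not change the exploration. So $F\,\ind\{H\notin\cQ\}$ is independent of $g_H$, and
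\begin{equation}\label{eq:unrevealed}
E[F(q-g_H)]=E[F(q-g_H)\ind\{H\in\cQ\}].
\end{equation}

For a deterministic set $\cA\subset\cT$, let $N_\cA$ be the number of tiles of $\cA$ that meet $\cC$ and do not contain $y$, and put
\[
M_\cA=\sum_{H\in\cQ\cap\cA}(q-g_H).
\]
Summing \eqref{eq:piv} and \eqref{eq:unrevealed} over $H\in\cA$ gives $qE[FN_\cA]\le E[FM_\cA]$.

The values $g_H$, $H\in\cQ\cap\cA$, listed in the order in which they are revealed, form an initial segment of an i.i.d.\ Bernoulli$(q)$ sequence. By Hoeffding's inequality and a union bound over the length of this segment, $M_\cA\le|\cQ\cap\cA|^{1/2}\log L$ except with probability at most $|\cT|e^{-2(\log L)^2}$. Also, $M_\cA\le|\cT|$ always. Thus, for large $L$,
\begin{equation}\label{eq:key}
qE[FN_\cA]\le(\log L)\,E\big[F\,|\cQ\cap\cA|^{1/2}\big]+L^{-1}.
\end{equation}
We apply this inequality twice.

\smallskip
\emph{First application.} Take $\cA=\cT$, so that $N_\cA\ge|\cC|/6-1$. Put $m=E[F(|\cC|+1)]$. By \eqref{eq:Q}, \eqref{eq:key} and Jensen's inequality, $q(m-7)/6\le Cr(\log L)\sqrt m+1$. Hence
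\begin{equation}\label{eq:m}
m\le C(r\log L)^2 .
\end{equation}

\emph{Second application.} Let $\cA$ consist of the tiles of $\cT$ that are disjoint from $B(x,L/2)$. A dead end has a site at every distance from $x$ up to $L$, and those at distance more than $L/2+3$ lie in tiles of $\cA$. So if $\cC$ is a dead end, then $F=1$ and $N_\cA\ge L/20$. By \eqref{eq:Q}, the set $\cQ\cap\cA$ is empty unless $|\cC|\ge L/4$. Consequently, in all cases,
\[
|\cQ\cap\cA|^{1/2}\le Cr(|\cC|+1)L^{-1/2}.
\]
Now \eqref{eq:key} and \eqref{eq:m} give
\[
\frac{qL}{20}\,P(\cC\text{ is a dead end})\le Cr(\log L)\,mL^{-1/2}+L^{-1}\le C(r\log L)^3L^{-1/2}.
\]
Since $r\le C(\log L)^2$, averaging over the clocks completes the proof. \qed

\medskip
We turn to coarse-graining. Let $Z_L$ be a maximal set of sites at mutual distances greater than $L$. The balls $B(z,L)$, $z\in Z_L$, cover $\HH$, and we call them \emph{blocks}. The next lemma is a standard Peierls estimate.

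\begin{lemma}\label{peierls}
There is an absolute constant $\delta>0$ with the following property. Suppose that each block $B(z,L)$ is declared good or bad according to the data in $B(z,7L)$, and is bad with probability at most $\delta$. Let $\cB_n$ be the event that the origin lies in a connected set of at least $n$ sites that meets no good block. Then $P(\cB_n)\le\exp(-n/|B(0,L)|)$.
\end{lemma}

\noindent{\bf Proof.} Join $z,z'\in Z_L$ when $d(z,z')\le14L$. The balls $B(z,L/2)$ are disjoint, so the degrees in this graph are bounded by an absolute constant $D$. Fix $z_0\in Z_L$ whose block contains the origin. On $\cB_n$ there is a connected set of $k=\lceil n/|B(0,L)|\rceil$ centers of bad blocks containing $z_0$. There are at most $D^{2k}$ candidates for this set. Each contains at least $k/(D+1)$ pairwise non-adjacent centers, whose blocks are bad independently. Choose $\delta$ so that $D^2\delta^{1/(D+1)}\le e^{-1}$. \qed

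\medskip
For the rest of this section, the block $B(z,L)$ is \emph{good} if:
\begin{enumerate}
\item[(i)] every site of $B(z,6L)$ is $(T,r)$-shielded;
\item[(ii)] every cell that meets $B(z,5L)$ has at most two walls at time $T$;
\item[(iii)] for all adjacent $x\in\partial B(z,3L)$ and $y\in\partial B(z,3L+1)$, none of the branches $\cC^\pm(x,y)$, $\cC^\pm(y,x)$ is a dead end.
\end{enumerate}
For large $L$, condition (i) ensures that goodness is determined by the data in $B(z,7L)$. By \eqref{eq:speed}, Lemma~\ref{walls}(b) and Proposition~\ref{dead}, a block is bad with probability at most
\[
CL^2e^{-c(\log L)^2}+C_\lambda L^{-1/2}(\log L)^9,
\]
which tends to zero as $L\to\infty$. This also holds for $\lambda\in\{0,1\}$, when there are no dead ends. So for each $\lambda$ we can choose $L$ such that every block is bad with probability less than $\delta/2$.

For fixed $L$ these probabilities are polynomials in $\lambda$. Only finitely many different polynomials occur, because the tiling is periodic. By compactness, there is therefore a finite list of values of $L$ such that, for every $\lambda\in[0,1]$, the hypothesis of Lemma~\ref{peierls} holds for some $L$ in the list. We choose $L$ in this way. \emph{Then $L$ and $T$ are bounded, and all remaining constants in this section are independent of $\lambda$.}

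A \emph{crossing} for the block $B(z,L)$ is a path in $B(z,5L)$ from $B(z,L)$ to $\partial B(z,5L)$.

\begin{lemma}\label{cross}
If a crossing $\pi$ for a good block $B(z,L)$ is monochromatic at time $T$, then some site of $\pi$ lies in a rigid subset of $B(z,5L)$ that is monochromatic at time $T$.
\end{lemma}

\noindent{\bf Proof.} Let $\epsilon$ be the sign of $\pi$. The path contains a step from some $x\in\partial B(z,3L)$ to some $y\in\partial B(z,3L+1)$. The part of $\pi$ that ends at $x$ avoids $y$ and meets $\partial B(x,L)$. The part that starts at $y$ avoids $x$ and meets $\partial B(y,L)$. By (iii), both $\cC^\epsilon(x,y)$ and $\cC^\epsilon(y,x)$ contain loops. In each branch take a loop and a path joining it to $x$, respectively $y$. Since $x$ and $y$ are adjacent, the union of these loops and paths is rigid. \qed

\begin{thm}\label{main}
There is $c>0$ such that, in the homogeneous ferromagnet, for all $\lambda\in[0,1]$ and $t\ge0$,
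\[
\lambda^{12}(1-\lambda)\,e^{-t}\le\tilde p(t)\le e^{-ct}.
\]
\end{thm}

\noindent{\bf Proof.} Let $W^\epsilon$ be the set of sites that flip to $\epsilon$ after time $T$. We claim that $W^\epsilon$ contains no crossing for a good block. By (ii) and Lemma~\ref{walls}(c), every site of such a crossing would flip exactly once after $T$, and so would have spin $-\epsilon$ at time $T$. By Lemma~\ref{cross}, one of these sites could never flip again, a contradiction. It follows that a connected subset of $W^\epsilon$ with more than $|B(0,5L)|$ sites meets no good block.

Let $t$ be large and suppose that the origin flips after time $t$. Outside the exceptional event of Lemma~\ref{cascade}, this flip is the head of a cascade after time $T$ of length greater than $t/10$. By Lemma~\ref{walls}(a), the cascade visits more than $t/90$ distinct sites. These sites form a connected subset of $W^+$ or of $W^-$ that contains the origin. Therefore
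\[
\tilde p(t)\le Ce^{T/2-t/4}+P(\cB_{\lceil t/90\rceil})\le Ce^{-ct}.
\]
The origin never flips if its tile is initially monochromatic, so $\tilde p(t)\le31/32$ for all $t$. We can thus remove the prefactor $C$ by decreasing $c$.

For the lower bound, the other twelve sites of the three cells containing the origin form a loop, which includes the three neighbors of the origin. Suppose that this loop is initially plus, that the origin is initially minus, and that its clock does not ring before time $t$. Then the origin flips after time $t$. \qed

\begin{thm}\label{barbell}
There are $c,C>0$ such that $P(R>n)\le Ce^{-cn}$ for all $\lambda\in[0,1]$ and $n\ge0$.
\end{thm}

\noindent{\bf Proof.} First note that if a crossing for a good block $B(z,L)$ is monochromatic in $\sigma^\infty$, then one of its sites lies in a rigid subset of $B(z,6L)$ that is monochromatic in $\sigma^\infty$. This follows from Lemma~\ref{walls}(c) if some site of the crossing flips after $T$, and from Lemma~\ref{cross} otherwise.

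Assume that $\cB_n$ does not occur. We show that the origin lies in a rigid subset of $B(0,n+7L)$ that is monochromatic in $\sigma^\infty$. In $\sigma^\infty$ every site agrees with at least two neighbors. So there are two infinite, non-backtracking, monochromatic walks that leave the origin through different neighbors. Follow one of them until it revisits a site or leaves $B(0,n+6L)$.

In the first case, let $S$ be the set of sites visited. In the second case we have a path, whose first $n$ sites meet a good block $B(z,L)$. The path then contains a crossing for that block. Hence it contains a site $w$ of a monochromatic rigid subset of $B(z,6L)\subset B(0,n+7L)$. If $w=0$ we are done. Otherwise let $S$ be the union of this rigid set and the part of the path from $0$ to $w$.

In both cases $S$ contains the first step of the walk, and every site of $S$ other than the origin has two neighbors in $S$. The union of the sets $S$ obtained from the two walks is therefore rigid. It contains a barbell through the origin, so $R\le2(n+7L)$. Lemma~\ref{peierls} finishes the proof. \qed

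\medskip
For finite $V\subset\HH$, let $\sigma^\infty[V]$ be the final state of the process run with the same data in $V$, with the spins outside $V$ held fixed at arbitrary values. It exists because every flip reduces the number of walls touching $V$. Let $K_j(x)$ be the event that every site of $B(x,j)$ is $(j,25j)$-shielded and that, at time $j$, the site $x$ lies in a monochromatic barbell contained in $B(x,j)$.

\begin{cor}\label{local}
The event $K_j(x)$ depends only on the data in $B(x,26j)$, and $P(K_j(x))\ge1-Ce^{-cj}$. On this event those data determine $\sigma^\infty_x$, and $\sigma^\infty_x[V]=\sigma^\infty_x$ for every finite $V\supset B(x,26j)$.

Consequently, let $V_N$ be the set of sites in an $N\times N$ square centered at the origin, and let $\sigma^\infty[V_N]'$ be an independent copy of $\sigma^\infty[V_N]$. Then, for every $\lambda$,
\[
\frac1{|V_N|}\sum_{x\in V_N}\sigma_x^\infty[V_N]\,\sigma_x^\infty[V_N]'\longrightarrow(E\sigma_0^\infty)^2\qquad\text{in probability.}
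\]
\end{cor}

\noindent{\bf Proof.} Shielding implies that the evolution in $B(x,j)$ up to time $j$ is determined by the data in $B(x,26j)$, and is the same in $V$ as in $\HH$. After time $j$ the barbell is frozen in both processes. By \eqref{eq:speed} and Theorems~\ref{main} and~\ref{barbell},
\[
1-P(K_j(x))\le|B(x,j)|\big(e^{-25j}+\tilde p(j)\big)+P(R>j)\le Ce^{-cj}.
\]
It follows that the expected number of sites of $V_N$ at which $\sigma^\infty[V_N]$ and $\sigma^\infty$ differ is $O(N)$. The last claim now follows from the ergodic theorem for two independent copies of $\sigma^\infty$. \qed

\section{Percolation in the final state}

Let $C_0^+$ be the plus cluster of the origin in $\sigma^\infty$.

\begin{thm}\label{perc}
In the homogeneous ferromagnet, if $\lambda>1/2$, then $\sigma^\infty$ almost surely has an infinite plus cluster. If $\lambda<1/2$, there are $c,C>0$, depending on $\lambda$, such that $P(|C_0^+|\ge n)\le Ce^{-cn}$ for all $n$.
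\end{thm}

Given Corollary~\ref{local}, the proof follows the method of Duminil-Copin, Raoufi and Tassion \cite{DRT}, combined with an iteration in the manner of Menshikov \cite{Men}. Sharp thresholds for majority dynamics on ${\mathbb Z}^2$ at a fixed finite time were obtained in \cite{AB}. As in that paper, we must bound the influence of the clocks by that of the initial spins. Here the tiles make this easy.

We quote two results. The first is that, at $\lambda=1/2$, almost surely $\sigma^\infty$ has no infinite cluster of either sign \cite[Proposition 2.1]{CNS}. The second is the OSSS inequality \cite{OSSS}, in the form stated in \cite[Section 2.3]{DRT}. Let $f$ be a $\{0,1\}$-valued function of finitely many i.i.d.\ variables $X_i$. Suppose that an algorithm determines $f$ by revealing these variables one at a time, each choice depending on the values already seen. Then
\begin{equation}\label{eq:osss}
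\mathrm{Var}(f)\le\sum_i\delta_i\,\mathrm{Inf}_i(f),
\end{equation}
where $\delta_i$ is the probability that $X_i$ is revealed, and $\mathrm{Inf}_i(f)$ is the probability that resampling $X_i$ changes $f$.

For $n\ge1$, let $\theta_n(\lambda)$ be the probability that $C_0^+$ meets $\partial B(0,n)$. Put $\theta_n=1$ for $n\le0$, and
\[
\Theta_n(\lambda)=\frac1n\sum_{j=0}^{n-1}\sqrt{\theta_j(\lambda)} .
\]
Both quantities are increasing in $\lambda$.

\begin{lemma}\label{dual}
For all $n\ge1$, we have $\theta_n(1/2)\ge cn^{-2}$.
\end{lemma}

\noindent{\bf Proof.} Add a vertex at the center of each face, joined to the six sites of that face, and give it spin $+1$. The result is a triangular lattice, which we take to have unit edges. By the usual duality for that lattice, a rhombus of side $4n$ contains a monochromatic path joining two opposite sides.

By Lemma~\ref{walls}(b), each cell has at most two walls in $\sigma^\infty$, so its plus sites are connected. Hence any passage of the path through a center can be replaced by a plus path in the corresponding cell. Discard the endpoints if they are centers. We find that some site of the rhombus is joined to distance $n$ by a monochromatic path of $\HH$. A union bound and spin-flip symmetry give $1\le2(4n+1)^2\theta_n(1/2)$. \qed

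\begin{lemma}\label{diff}
For every $a\in(0,1/2)$ there is $c_a>0$ such that, for $a\le\lambda<\lambda'\le1-a$ and $n\ge1$,
\[
\theta_n(\lambda)\le\exp\big(-c_a(\lambda'-\lambda)/\Theta_n(\lambda')\big).
\]
\end{lemma}

\noindent{\bf Proof.} Let $V\supset B(0,n)$ be a finite union of tiles, with minus spins outside. Let $f$ be the indicator that $\sigma^\infty[V]$ has a plus path from $0$ to $\partial B(0,n)$. We apply \eqref{eq:osss}, taking one variable $X_H$ for the data in each tile $H\subset V$. The function $\phi(\lambda)=Ef$ is a polynomial. By Russo's formula, $\phi'=\sum_{v\in V}P(v\text{ is pivotal})$, where $v$ is pivotal if changing $\sigma^0_v$ changes $f$.

Let $f^{H,\pm}$ be the value of $f$ when the initial spins in $H$ are all set to $\pm1$. The tile is then frozen, so $f^{H,\pm}$ does not depend on the clocks in $H$. Also, $f^{H,-}\le f\le f^{H,+}$. Hence $\mathrm{Inf}_H(f)\le P(f^{H,-}\ne f^{H,+})$. Changing the six spins one at a time bounds this by $a^{-5}\sum_{v\in H}P(v\text{ is pivotal})$. Thus
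\begin{equation}\label{eq:inf}
\sum_H\mathrm{Inf}_H(f)\le a^{-5}\phi'.
\end{equation}

To \emph{inspect} $v$, reveal the tiles meeting $B(v,26j)$ for $j=1,2,\dots$, until $K_j(v)$ is seen to occur. If we first reach a ball that is not contained in $V$, reveal all of $V$ instead. Either way we learn $\sigma^\infty_v[V]$. For $1\le k\le n$, algorithm $k$ inspects the sites of $\partial B(0,k)$. It then keeps inspecting sites of $B(0,n)$ that are adjacent to an inspected plus site. This determines $f$.

Let $\rho_v$ be the least $j$ for which $K_j(v)$ occurs. By Corollary~\ref{local} it has an exponential tail, uniformly in $\lambda$. Let $G$ be the event that $B(v,26\rho_v)\subset V$ for all $v\in B(0,n)$. Then $e_V=\sup_\lambda P(G^c)$ tends to zero as $V\uparrow\HH$. On $G$, the states $\sigma^\infty[V]$ and $\sigma^\infty$ agree in $B(0,n)$.

An inspected site either lies in $\partial B(0,k)$ or has a neighbor that is joined to $\partial B(0,k)$ by a plus path. So the probability that $G$ occurs and $v$ is inspected is at most $3\theta_{|d(0,v)-k|-1}$. On $G$, a tile $H$ is revealed only if $26\rho_v\ge d(v,H)$ for some inspected $v$. By the Cauchy--Schwarz inequality, the revealment of $H$ under algorithm $k$ satisfies
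\[
\delta_H(k)\le e_V+C\sum_{v\in B(0,n)}e^{-cd(v,H)}\sqrt{\theta_{|d(0,v)-k|-1}} .
\]
Its average over $k$ is therefore at most $e_V+C\Theta_n$.

Average \eqref{eq:osss} over $k$ and use \eqref{eq:inf}. Since $f=0$ when the tile of the origin is initially minus, we have $1-\phi\ge a^6$. We obtain, throughout $[\lambda,\lambda']$,
\[
(\log\phi)'\ge\frac{a^{11}}{e_V+C\Theta_n(\lambda')} .
\]
Integrate over this interval and let $V\uparrow\HH$, so that $\phi\to\theta_n$. \qed

\begin{lemma}\label{iter}
If $0<\lambda<\lambda_0<1$ and $\theta_n(\lambda_0)\to0$, then $\liminf_n n^3\theta_n(\lambda)=0$.
\end{lemma}

\noindent{\bf Proof.} Take a small $\eta_0>0$, and $n_0\ge1$ with $\theta_{n_0}(\lambda_0)\le\eta_0$. Define
\[
\eta_{i+1}=\eta_i^{10},\qquad n_{i+1}=n_i\lceil\eta_i^{-1/2}\rceil,\qquad\lambda_{i+1}=\lambda_i-\eta_i^{1/4}.
\]
If $\eta_0$ is small enough, every $\lambda_i$ exceeds $\lambda$. Suppose that $\theta_{n_i}(\lambda_i)\le\eta_i$. Then $\Theta_{n_{i+1}}(\lambda_i)\le2\sqrt{\eta_i}$, and Lemma~\ref{diff} gives
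\[
\theta_{n_{i+1}}(\lambda_{i+1})\le\exp(-c\,\eta_i^{-1/4})\le\eta_{i+1},
\]
again provided that $\eta_0$ is small. By induction, $\theta_{n_i}(\lambda)\le\eta_i$ for all $i$. Finally, $n_i\le n_0\prod_{j<i}\eta_j^{-1}\le n_0\eta_i^{-1/9}$, so $\theta_{n_i}(\lambda)\le(n_0/n_i)^9$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{perc}.} The cases $\lambda\in\{0,1\}$ are trivial. If $\theta_n(\lambda_0)\to0$ for some $\lambda_0\in(1/2,1)$, then Lemma~\ref{iter} with $\lambda=1/2$ contradicts Lemma~\ref{dual}. So $C_0^+$ is infinite with positive probability at every density above $1/2$, and the first claim follows by ergodicity.

Now let $0<\lambda<1/2$. Since there is no percolation at $1/2$, Lemma~\ref{iter} gives $\liminf_LL^2\theta_L(\lambda)=0$. This time call the block $B(z,L)$ good if $K_{\lfloor L/26\rfloor}(v)$ occurs for all $v\in B(z,2L)$, and no $v\in B(z,L)$ is joined to $\partial B(v,L)$ by a plus path of $\sigma^\infty$. This event depends only on the data in $B(z,3L)$. It fails with probability at most $CL^2(e^{-cL}+\theta_L(\lambda))$, which is less than $\delta$ for a suitable $L$. A plus cluster with more than $|B(0,L)|$ sites meets no good block, so Lemma~\ref{peierls} proves the second claim. \qed

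\section{Disordered ferromagnet}

In this section the edges carry i.i.d.\ couplings $J_{x,y}$, uniform on $[0,1]$ and independent of the initial spins and the clocks. When its clock rings, $x$ takes the sign of $h+\sum_yJ_{x,y}\sigma_y$, where the sum is over the neighbors of $x$. This quantity is almost surely never zero. The probability $\tilde p(t)$ now includes the average over the couplings. The following result was proved in \cite[Theorem 5]{CNS} for $h>3/2$. As there, we first bound the length of minus cascades. We then replace the percolation argument of \cite{CNS} by an exploration.

\begin{thm}\label{disordered}
In the disordered ferromagnet with $h>1$, there are $c,C>0$, depending only on $h$, such that $\tilde p(t)\le Ce^{-ct}$ for all $\lambda\in[0,1]$ and $t\ge0$.
\end{thm}

\noindent{\bf Proof.} Call $x$ a \emph{source} if $\sum_yJ_{x,y}<h$. Draw an arrow from $x$ to a neighbor $y$ if $h+J_{x,y}$ exceeds the sum of the other two couplings at $x$. Since $h>1$, there are arrows from $x$ along its two strongest edges. It follows that a source always updates to plus, and that any other site updates to plus exactly when one of its arrows points to a plus site. Lemma~\ref{cascade} therefore holds with the same proof, and each $x_{i+1}$ can be chosen so that there is an arrow from $x_i$ to $x_{i+1}$. We use such cascades with $T=0$.

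Consider a cascade of flips to minus, and let $1\le i<n$. When $x_i$ turns minus, $x_{i-1}$ is still plus, so there is no arrow from $x_i$ to $x_{i-1}$. Hence $x_{i+1}\ne x_{i-1}$ and
\[
h+J_{x_{i-1},x_i}\le J_{x_i,x_{i+1}}+1 .
\]
The couplings along the cascade thus increase by at least $h-1$ at each step, so $n\le1+1/(h-1)$. Given the clocks, the walk of a cascade determines the time of its head. So each site flips to minus a bounded number of times, and flips at most $\kappa$ times in all, for some $\kappa=\kappa(h)\ge1$.

Let $A$ be the set of sites that can be reached from the origin along arrows, and put $m=\lfloor t/(10\kappa)\rfloor$. Explore $A$ from the origin. At each step, process one known but unprocessed site of $A$ by revealing its three couplings, and hence its arrows. When a site is the first of its tile to be processed, its two edges in that tile are still unrevealed. It is a source if their couplings sum to less than $h-1$, and this has a fixed probability $p>0$. Any $m$ sites meet at least $m/6$ tiles. So the probability of processing $m$ sites without finding a source is at most $(1-p)^{m/6}$. Outside this event, one of the following two cases occurs.

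In the first case, a directed path with at most $m$ sites leads from the origin to a source. Choose it as a function of the couplings. Once its clocks have rung in order, from the source back to the origin, the origin is plus forever. This takes longer than $t$ with probability at most $2^me^{-t/2}\le e^{-t/4}$.

In the second case, $|A|<m$. A cascade headed at the origin stays in $A$, so its length is at most $\kappa m\le t/10$. By Lemma~\ref{cascade}, the probability that this case occurs and the origin flips after time $t$ is at most $Ce^{-t/4}$. Adding the three bounds proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AKN} M.~Aizenman, H.~Kesten and C.~M.~Newman, Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation, \emph{Comm. Math. Phys.} {\bf 111} (1987), 505--531.

\bibitem{AB} C.~Alves and R.~Baldasso, Sharp threshold for two-dimensional majority dynamics percolation, arXiv:1912.06524.

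\bibitem{CN} F.~Camia and C.~M.~Newman, The percolation transition in the zero-temperature Domany model, arXiv:math/0308124.

\bibitem{CNS} F.~Camia, C.~M.~Newman and V.~Sidoravicius, Approach to fixation for zero-temperature stochastic Ising models on the hexagonal lattice, in \emph{In and Out of Equilibrium}, Progr. Probab. {\bf 51}, Birkh\"auser, 2002; arXiv:math/0111170.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion, Exponential decay of connection probabilities for subcritical Voronoi percolation in ${\mathbb R}^d$, \emph{Probab. Theory Related Fields} {\bf 173} (2019), 479--490; arXiv:1705.07978.

\bibitem{GGR} A.~Gandolfi, G.~Grimmett and L.~Russo, On the uniqueness of the infinite cluster in the percolation model, \emph{Comm. Math. Phys.} {\bf 114} (1988), 549--552.

\bibitem{Howard} C.~D.~Howard, Zero-temperature Ising spin dynamics on the homogeneous tree of degree three, \emph{J. Appl. Probab.} {\bf 37} (2000), 736--747.

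\bibitem{HN} C.~D.~Howard and C.~M.~Newman, The percolation transition for the zero-temperature stochastic Ising model on the hexagonal lattice, \emph{J. Stat. Phys.} {\bf 111} (2003), 57--72.

\bibitem{Men} M.~V.~Menshikov, Coincidence of critical points in percolation problems, \emph{Soviet Math. Dokl.} {\bf 33} (1986), 856--859.

\bibitem{NNS} S.~Nanda, C.~M.~Newman and D.~L.~Stein, Dynamics of Ising spin systems at zero temperature, in \emph{On Dobrushin's Way}, Amer. Math. Soc. Transl. Ser.~2, {\bf 198} (2000), 183--194.

\bibitem{NS} C.~M.~Newman and D.~L.~Stein, Blocking and persistence in the zero-temperature dynamics of homogeneous and disordered Ising models, \emph{Phys. Rev. Lett.} {\bf 82} (1999), 3944--3947.

\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio, Every decision tree has an influential variable, in \emph{Proc. 46th IEEE FOCS} (2005), 31--39.

\bibitem{OS} R.~O'Donnell and R.~Servedio, Learning monotone decision trees in polynomial time, \emph{SIAM J. Comput.} {\bf 37} (2007), 827--844.

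\end{thebibliography}
\end{document}
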